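# Globally Optimal State Preparation in Qutrit and Qudit Systems using Bounded Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best possible pulses for preparing an arbitrary state of a multilevel system in which every Rabi frequency is separately bounded and every level may decay. For any number of levels and any coupling scheme, the problem is exactly convex when written in terms of populations and probability currents. The optimum is reached by resonant fields of fixed phase. It equals a speed limit set by a diagonal observable, and it can be computed in polynomial time with a rigorous error bound. For a Λ system with a lossy intermediate state we obtain the long-time optimal fidelity of every target in closed form. It is approached by fractional STIRAP followed by one two-tone Rabi pulse, which reverses the order of the hybrid Rabi-STIRAP protocol. For a decaying ladder modelled on the transmon we give explicit pulses with the best possible worst-case fidelity.

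## 1. Introduction

Algorithms that use three or more levels of a quantum system begin with the preparation of a superposition of these levels. Selection rules usually leave only a few transitions that can be driven. Each drive must be weak enough to address its own transition, while decay limits the available time. One would like to know which pulses give the highest fidelity under these restrictions.

Stimulated Raman adiabatic passage (STIRAP) [1] moves population between the ends of a three-level chain. Vepsäläinen, Danilin, Paladino, Falci and Paraoanu [2] showed that a Rabi pulse followed by STIRAP produces any qutrit state. Their protocol is exact only in the adiabatic limit, and two of the final amplitudes oscillate with the large STIRAP area. Faster three-level schemes have since been built from superadiabatic corrections [3], simultaneous pulses [4] and inverse optimization [5].

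Much less is known about optimality. Without losses, Boscain and Charlot [6] proved that resonant fields and nonnegative real amplitudes suffice. The time-optimal problem is solved for every target of the lossless qutrit [7], and star configurations have been treated analytically [8]. End-to-end transfer in longer chains has been studied with the quantum brachistochrone equations, which are necessary conditions for an optimum [9,10]. With losses, transfer between the stable states of a Λ system has been optimized [11,12]. For general systems one can certify bounds on the fidelity [13,14], but a given bound need not be attainable. The work closest in spirit to ours is that of Stefanatos and Khaneja [15]. They used squared amplitudes to reduce a class of NMR problems, with unbounded controls and unlimited time, to a semidefinite program.

Here we find the global optimum for an arbitrary target, number of levels, coupling scheme, set of decay rates and duration. To our knowledge this was not previously available. The hybrid sequence of Ref. [2] is one of the pulses over which we optimize. Our variables are borrowed from optimal transport, where densities and currents serve to expose convexity [16,17]. All results are analytical.

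The paper is organized as follows. Section 2 contains the main result: the convex formulation, its exact dual, and a finite program that yields the pulses. Section 3 finds the optimal hybrid sequence for a lossy intermediate state. Section 4 treats transmon ladders and amplitude errors, and Section 5 concludes. Superpositions and thermal mixtures as initial states are covered in Appendix A.

## 2. Optimal quantum control in qudits

We consider levels $|0\rangle,\dots,|N\rangle$ in the rotating-wave approximation. With $\hbar=1$,

$$
i\dot\psi=\Big[H(t)-\tfrac i2\hat\Gamma\Big]\psi,\qquad H_{kl}=\tfrac12\Omega_{kl}(t),\qquad |\Omega_{kl}(t)|\le 2g_{kl}\quad(k\ne l).
\tag{1}
$$

Here $\hat\Gamma=\mathrm{diag}(\Gamma_k)$ with $\Gamma_k\ge0$, and $g_{kl}=g_{lk}$ vanishes for transitions that cannot be driven. Any bounded measurable Hermitian $H(t)$ obeying Eq. (1) is called *admissible*. Arbitrary detunings $H_{kk}(t)$, chirps and phase jumps are thus allowed.

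The system starts in $|0\rangle$. The target is $|\psi_{\rm tar}\rangle=\sum_k a_ke^{i\chi_k}|k\rangle$, with $a_k\ge0$ and populations $q_k=a_k^2$. We maximize

$$
F=|\langle\psi_{\rm tar}|\psi(T)\rangle|^2
$$

over admissible pulses and denote the supremum by $F^*(q,T)$. This is the exact fidelity when decay takes the population out of the system, or is detected and counted as a failure. When decay repopulates lower levels, $F$ is the no-jump contribution and hence a lower bound on the full fidelity. Our optimality statements refer to $F$.

Let $p_k=|\psi_k|^2$ and $j_{kl}=2\,\mathrm{Im}(\psi_k^*H_{kl}\psi_l)$. Equation (1) implies

$$
\dot p_k=\sum_l j_{kl}-\Gamma_kp_k,\qquad j_{kl}=-j_{lk},\qquad |j_{kl}|\le2g_{kl}\sqrt{p_kp_l}.
\tag{2}
$$

We call a *flow* any pair $(p,j)$ that satisfies Eq. (2) almost everywhere, with $p\ge0$ absolutely continuous and $p_k(0)=\delta_{k0}$. Summing over $k$ shows that $\sum_kp_k\le1$.

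Although Eq. (2) discards all phases, every flow is produced by an admissible pulse. This is the lossy counterpart of the reduction in Ref. [6], and a multilevel version of the reverse engineering of populations [18]. Put

$$
x_k=\sqrt{p_k},\qquad K_{kl}=\frac{j_{kl}}{2x_kx_l},
\tag{3}
$$

with $K_{kl}=0$ when $x_kx_l=0$. Then $K$ is real and antisymmetric, and $|K_{kl}|\le g_{kl}$.

Equation (2) gives $|\dot p_k|\le C\sqrt{p_k}$ for a constant $C$. The functions $\sqrt{p_k+\eta}$ are therefore Lipschitz uniformly in $\eta>0$, and so is their limit $x_k$. Where $x_k>0$, dividing Eq. (2) by $2x_k$ gives the $k$th row of

$$
\dot x=\big(K-\tfrac12\hat\Gamma\big)x .
\tag{4}
$$

On the set where $x_k=0$ we have $\dot x_k=0$ almost everywhere, and the $k$th row of $K$ vanishes. Thus Eq. (4) holds there too. It follows that the resonant fields

$$
\Omega_{kl}(t)=2iK_{kl}(t)\,e^{i(\chi_k-\chi_l)},\qquad H_{kk}=0,
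\tag{5}
$$

generate $\psi_k=x_ke^{i(\chi_k-\chi_0)}$. Their envelopes are real, possibly changing sign, and their phases are fixed.

Every pulse obeys $\sqrt F\le\sum_ka_k\sqrt{p_k(T)}$, and the pulse (5) gives equality. Hence

$$
F^*(q,T)=\max_{\rm flows}\mathcal F\big(p(T)\big),\qquad \mathcal F(p)=\sum_{k,l}a_ka_l\sqrt{p_kp_l}.
\tag{6}
$$

We show below that the maximum is attained.

The geometric mean is concave, because for weights $w_n\ge0$ the Cauchy-Schwarz inequality gives

$$
\sum_nw_n\sqrt{p_k^{(n)}p_l^{(n)}}\le\Big(\sum_nw_np_k^{(n)}\Big)^{1/2}\Big(\sum_nw_np_l^{(n)}\Big)^{1/2}.
\tag{7}
$$

Consequently a weighted average of flows is again a flow, and $\mathcal F$ is concave. *Optimal state preparation is therefore the maximization of a concave function on a convex set, and every local maximum over flows is global.* The average of several flows is realized by a single deterministic pulse, obtained from Eqs. (3) and (5).

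As a first consequence, let $q=\sum_n\lambda_nq^{(n)}$ be a convex combination of targets with optimal fidelities $F_n$. Average their optimal flows with weights $w_n$. As in Eq. (7), the resulting overlap is at least $\sum_n\sqrt{\lambda_nw_nF_n}$. Choosing $w_n\propto\lambda_nF_n$ gives $F^*(q,T)\ge\sum_n\lambda_nF_n$. Thus $F^*$ is concave in $q$, and in particular

$$
F^*(q,T)\ge\sum_kq_kF^*_k(T),
\tag{8}
$$

where $F_k^*$ is the optimum for the target $|k\rangle$. No superposition is harder to prepare than the hardest bare level.

We turn to upper bounds. For a continuously differentiable real vector $v(t)$, define the symmetric matrix

$$
L_{kk}=\dot v_k-\Gamma_kv_k,\qquad L_{kl}=g_{kl}|v_k-v_l|\quad(k\ne l).
$$

We call $v$ a *certificate* if

$$
L(t)\preceq0\ \ \text{on }[0,T],\qquad \mathrm{diag}\,v(T)\succeq aa^{\mathsf T}.
\tag{9}
$$

Along any flow,

$$
\frac{d}{dt}\,v\cdot p=\sum_k(\dot v_k-\Gamma_kv_k)p_k+\sum_{k<l}(v_k-v_l)j_{kl}\le x^{\mathsf T}Lx .
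\tag{10}
$$

A certificate therefore gives $F\le v(T)\cdot p(T)\le v_0(0)$ for every admissible pulse. Diagonal observables are a familiar source of speed limits [19], and exact duality in optimal control generally calls for arbitrary smooth functions of the state [20]. We now show that in the present problem diagonal observables suffice.

Let $\Sigma=\{p\ge0:\sum_kp_k\le1\}$. Let $\mathcal C$ be the set of triples $(p,j,r)$ with $p,j\in L^2[0,T]$ and $r\in\Sigma$, such that almost everywhere $p(t)\in\Sigma$ and the last two conditions of Eq. (2) hold. This set is bounded, closed and convex, hence weakly compact. For $v\in C^1[0,T]$ put

$$
\mathcal L=\mathcal F(r)-v(T)\cdot r+v_0(0)+\int_0^T\Big[\sum_k(\dot v_k-\Gamma_kv_k)p_k+\sum_{k<l}(v_k-v_l)j_{kl}\Big]dt .
$$

This functional is concave and weakly continuous on the compact convex set $\mathcal C$, and it is affine and continuous in $v$. Under these conditions Sion's minimax theorem [21] states that

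$$
\max_{\mathcal C}\inf_v\mathcal L=\inf_v\max_{\mathcal C}\mathcal L .
\tag{11}
$$

The difference $\mathcal L-\mathcal F(r)$ is linear in $v$, so its infimum is $-\infty$ unless it vanishes for all $v$. Its vanishing is the weak form of Eq. (2), with $p_k(0)=\delta_{k0}$ and $p(T)=r$. The left side of Eq. (11) is thus $F^*$, and the maximum in Eq. (6) is attained.

On the right side we maximize at each time separately. Taking $j_{kl}=2g_{kl}x_kx_l\,\mathrm{sgn}(v_k-v_l)$ turns the integrand into $x^{\mathsf T}Lx$, with $x\ge0$ and $|x|\le1$. The restriction $x\ge0$ is immaterial, since the off-diagonal entries of $L$ are nonnegative. The maximum is therefore $\ell(t)=\max\{0,\lambda_{\max}L(t)\}$. Since $L$ is continuous, piecewise constant choices of $x$ approach it uniformly. In the same way the terminal terms give $\ell_T=\max\{0,\lambda_{\max}[aa^{\mathsf T}-\mathrm{diag}\,v(T)]\}$. Hence

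$$
\max_{\mathcal C}\mathcal L=v_0(0)+c(0),\qquad c(t)=\ell_T+\int_t^T\ell\,dt' .
$$

Now add $c(t)\ge0$ to every component of $v$. This changes $L$ into $L-\ell\,\mathbb 1-c\,\hat\Gamma\preceq0$ and enforces the terminal condition in Eq. (9). The shifted vector is a certificate whose value is $\max_{\mathcal C}\mathcal L$. Together with Eqs. (10) and (11), this proves our main formula:

$$
\boxed{\,F^*(q,T)=\max_{\rm flows}\mathcal F\big(p(T)\big)=\inf_{\rm certificates}v_0(0).\,}
\tag{12}
$$

*For every coupling scheme, set of decay rates, target and duration, the best diagonal speed limit is attained by a resonant pulse of fixed phases.*

To compute that pulse, let $R=\sum_{k<l}g_{kl}+\frac12\max_k\Gamma_k$ and divide $[0,T]$ into $M\ge RT$ steps of length $h$. Within each step, go through the driven transitions in a fixed order. For the transition $\{k,l\}$, allow the two populations to change from $p$ to $p'$ subject to

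$$
p_k'+p_l'=p_k+p_l,\qquad \sqrt{p_kp_k'}+\sqrt{p_lp_l'}\ge\cos(hg_{kl})\,(p_k+p_l).
\tag{13}
$$

At the end of the step multiply each $p_k$ by $e^{-\Gamma_kh}$. Let $S_M$ be the largest final value of $\sum_ka_k\sqrt{p_k}$. This is a second-order cone program with $O(M(N+E))$ variables and constraints, where $E$ is the number of driven transitions.

Equation (13) says precisely that $(\sqrt{p_k},\sqrt{p_l})$ is rotated through an angle $\theta_{kl}$ with $|\theta_{kl}|\le hg_{kl}$. A solution therefore defines an admissible pulse, with $K_{kl}=\theta_{kl}/h$ during that step. Call its fidelity $F_M$.

To bound the error, note that a generator $A(t)$ with $A+A^{\mathsf T}\preceq0$ has a contractive propagator $U$. Iterating the integral equation for $U$ once gives

$$
\Big\|U-\mathbb 1-\int A\,dt\Big\|\le\tfrac12\Big(\int\|A\|\,dt\Big)^2 .
$$

Compare one step of Eq. (4) with the product of the rotations through $\theta_{kl}=\int K_{kl}\,dt$ and the damping. Both are such propagators, with the same $\int A\,dt$ and with $\int\|A\|\,dt\le hR$. They differ by at most $h^2R^2$, and after $M$ steps by at most $R^2T^2/M$.

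Applied to the pulse just constructed, this gives $\sqrt{F_M}\ge S_M-R^2T^2/M$. Applied to the optimal pulse, it gives a sequence of real vectors whose squared entries satisfy Eq. (13), so $S_M\ge\sqrt{F^*}-R^2T^2/M$. Therefore

$$
\sqrt{F^*}-\frac{2R^2T^2}{M}\le\sqrt{F_M}\le\sqrt{F^*}.
\tag{14}
$$

A bounded second-order cone program can be solved to tolerance $\eta$ in time polynomial in its size and in $\log(1/\eta)$ [22]. Such a tolerance is harmless, since clipping the angles at $hg_{kl}$ changes the amplitudes by $O(\eta^{1/4})$ per operation. A pulse within $\epsilon$ of the global optimum is thus found in time polynomial in $N$, $RT$ and $1/\epsilon$.

## 3. Optimal hybrid sequence for a system with a lossy intermediate state

Suppose that only $|1\rangle$ decays, at rate $\Gamma$. Each other level is coupled to $|1\rangle$ alone, with bound $g_k\equiv g_{k1}>0$. This is the Λ system for $N=2$ and the tripod for $N=3$. We define

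$$
G=\Big(\sum_{k\ne1}g_k^2\Big)^{1/2},\qquad \nu=\sqrt{G^2-\Gamma^2/16},\qquad B=a_1,\qquad b=\frac1G\sum_{k\ne1}g_ka_k,
$$

and assume $0<\Gamma<4G$.

It is convenient to run time backwards. The transpose of the propagator of Eq. (4) is generated by $-K(T-t)-\hat\Gamma/2$, which is again admissible. Preparing $a$ from $|0\rangle$ is thus equivalent to bringing $a$ to $|0\rangle$. The construction (3) works for any initial populations, so we may take $x(t)\ge0$ with $x(0)=a$ and $F=x_0(T)^2$. The variables $y=x_1$ and $z=\sum_{k\ne1}g_kx_k/G$ then satisfy

$$
\dot y\ge-Gz-\tfrac12\Gamma y,\qquad \dot z\le Gy .
\tag{15}
$$

Equality holds for the square pulse $K_{k1}=g_k$. Starting from $(y,z)$, this pulse gives the solution $(Y,Z)$ with

$$
Y(t)=e^{-\Gamma t/4}\Big[y\cos\nu t-\frac{Gz+\Gamma y/4}{\nu}\sin\nu t\Big].
$$

It empties the lossy level at the time

$$
\tau(y,z)=\frac1\nu\arctan\frac{\nu y}{Gz+\Gamma y/4}.
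$$

Direct differentiation shows that $Y^2+Z^2+\Gamma YZ/2G$ decays at the constant rate $\Gamma/2$. The population lost up to the time $\tau$ is therefore

$$
V(y,z)=\Gamma\int_0^\tau Y^2dt=y^2+z^2-e^{-\Gamma\tau/2}\Big(y^2+z^2+\frac{\Gamma yz}{2G}\Big).
\tag{16}
$$

This function is continuously differentiable on the quadrant $y,z\ge0$. Since $Z$ increases on $[0,\tau]$, it also obeys $V\le y^2$.

No other pulse loses less. Write $Y(t)=A_1(t)y-A_2(t)z$. On $[0,\tau]$ we have $A_2=(G/\nu)e^{-\Gamma t/4}\sin\nu t\ge0$ and $A_1y=Y+A_2z\ge0$. Because $Y(\tau)=0$,

$$
\partial_yV=2\Gamma\int_0^\tau A_1Y\,dt\ge0,\qquad \partial_zV=-2\Gamma\int_0^\tau A_2Y\,dt\le0 .
$$

With equality in Eq. (15) one has $\dot V=-\Gamma y^2$. These signs then give $\dot V\ge-\Gamma y^2$ for every admissible pulse. Since $d|x|^2/dt=-\Gamma y^2$, the quantity $|x|^2-V$ never increases. Hence, for all $T$,

$$
F\le\big(|x|^2-y^2\big)_{t=T}\le\big(|x|^2-V\big)_{t=T}\le1-V(B,b).
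$$

To approach this bound, let $d$ be the vector into which the square pulse takes $a$. Its entries are

$$
d_1=0,\qquad d_k=a_k+\frac{g_k}{G}\,[Z(\tau)-b]\quad(k\neq1),
$$

and $|d|^2=1-V(B,b)$. In forward time we first prepare $d/|d|$, and then apply the transposed square pulse $K_{1k}=g_k$ for the time $\tau(B,b)$. The overlap with $a$ is $|d|$.

The first stage consists of one fractional STIRAP [23] from $|0\rangle$ to each further stable level $|k\rangle$, and its error vanishes with its duration. Indeed, take $K_{10}=g\sin\Theta$ and $K_{k1}=g\cos\Theta$, with $g=\min(g_0,g_k)$ and constant $\dot\Theta$. Let $D=\cos\Theta|0\rangle+\sin\Theta|k\rangle$ and $D'=\partial_\Theta D$. The vector

$$
D+\dot\Theta\Big(\frac{|1\rangle}{g}-\frac{\Gamma D'}{2g^2}\Big)
$$

solves Eq. (4) up to a term $O(\dot\Theta^2)$. By contractivity the final error is $O(1/T)$.

We have obtained, *for every target state*,

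$$
\sup_TF^*(q,T)=1-B^2-b^2+e^{-\Gamma\tau(B,b)/2}\Big(B^2+b^2+\frac{\Gamma Bb}{2G}\Big).
\tag{17}
$$

*This value is approached by fractional STIRAP followed by one square pulse with all tones at full strength.*

For the equal superposition of a qutrit with $g_0=g_2$, Eq. (17) gives $1-F\simeq0.072\,\Gamma/G$ at small $\Gamma/G$. In Ref. [2] the Rabi pulse comes first. The amplitude $\beta$ that it creates then spends the whole passage in the two bright eigenstates. This costs about $|\beta|^2\Gamma T/2$, while adiabaticity requires $GT\gg1$. As $T\to\infty$ at fixed $\Gamma$, only the component on $|2\rangle$ survives, so the fidelity of that sequence for the same target is at most $1/3$.

## 4. Implementation in circuit QED

### 4.1 Explicit pulses for a decaying ladder

In the harmonic approximation, level $m$ of a transmon decays at the rate $\Gamma_m=m\Gamma$. We consider a ladder with these rates and with the spin-type bounds [24]

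$$
g_{m-1,m}=\omega\sqrt{m(N+1-m)},\qquad \Gamma<4\omega .
$$

For $N=2$ this means equal peak Rabi frequencies on the two transitions, as in Ref. [2].

Let $c(t),s(t)\ge0$ be the amplitudes of a damped two-level system,

$$
\dot c=-us,\qquad \dot s=uc-\tfrac12\Gamma s,\qquad c(0)=1,\quad s(0)=0,
$$

with $0\le u(t)\le\omega$. The populations $\binom nm s^{2m}c^{2(n-m)}$ describe $n$ such systems and lead to level $n$. We average them with weights $w_n$. In terms of the polynomial $W(z)=\sum_nw_nz^n$, Eq. (3) gives

$$
x_m=s^m\sqrt{\frac{W^{(m)}(c^2)}{m!}},\qquad K_{m,m-1}=uc\sqrt{\frac{m\,W^{(m)}(c^2)}{W^{(m-1)}(c^2)}},
\tag{18}
$$

with $K_{m,m-1}=0$ for $m>\deg W$.

To verify Eq. (4) directly, differentiate $x_m$:

$$
\dot x_m=\Big[\frac{muc}{s}-ucs\,\frac{W^{(m+1)}}{W^{(m)}}-\frac{m\Gamma}2\Big]x_m .
$$

The first two terms are $K_{m,m-1}x_{m-1}$ and $-K_{m+1,m}x_{m+1}$, as required. The pulse is admissible because $W^{(m-1)}$ has nonnegative coefficients and degree at most $N+1-m$, so that $zW^{(m)}(z)\le(N+1-m)W^{(m-1)}(z)$.

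For a qutrit the two envelopes are

$$
|\Omega_{01}|=2uc\sqrt{\frac{w_1+2w_2c^2}{w_0+w_1c^2+w_2c^4}},\qquad
|\Omega_{12}|=4uc\sqrt{\frac{w_2}{w_1+2w_2c^2}} .
\tag{19}
$$

Their phases are $\chi_0-\chi_1-\pi/2$ and $\chi_1-\chi_2-\pi/2$. Without decay, the choice $w=q$ prepares the target exactly for any envelope with $\int u\,dt=\pi/2$.

With decay we take $u=\omega$. Then $s(t)=(\omega/\tilde\nu)e^{-\Gamma t/4}\sin\tilde\nu t$, where $\tilde\nu=\sqrt{\omega^2-\Gamma^2/16}$. This amplitude grows until $t_0=\arccos(\Gamma/4\omega)/\tilde\nu$, at which time $s^2=e^{-\Gamma t_0/2}$. If $T>t_0$, we wait in the ground state before starting. Define

$$
f(T)=s\big(\min\{T,t_0\}\big)^2 .
$$

Equation (18) gives $x_m(T)^2\ge w_mf^m$. The weights $w_m\propto q_mf^m$ therefore achieve

$$
F\ge\sum_mq_mf^m\ge f^N .
\tag{20}
$$

We now show that this worst-case value cannot be improved. First let $N=1$ and write $x=r(\cos\theta,\sin\theta)$. Equation (4) gives

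$$
\dot\theta\le\zeta(\theta)\equiv\omega-\tfrac12\Gamma\sin\theta\cos\theta,\qquad \frac{d\ln r}{dt}=-\tfrac12\Gamma\sin^2\theta,
$$

where $\zeta>0$. Reaching an angle $\theta_f$ takes at least the time $\int_0^{\theta_f}d\theta/\zeta$. It lowers $\ln r$ by at least $\frac\Gamma2\int_0^{\theta_f}\sin^2\theta\,d\theta/\zeta$. The constant pulse attains both bounds, so the two-level optimum is $f(T)$.

By Eq. (12) there are two-level certificates $(\mu_0,\mu_1)$ with $\mu_0(0)$ arbitrarily close to $f(T)$. They are nonnegative, since $\dot\mu_k\le\Gamma_k\mu_k$ and $\mu_k(T)\ge0$. Let $\hat\mu=\mathrm{diag}(\mu_0,\mu_1)$, and let $L_2\preceq0$ be the corresponding matrix in Eq. (9). Then

$$
\sum_{i=1}^N\hat\mu^{\otimes(i-1)}\otimes L_2\otimes\hat\mu^{\otimes(N-i)}\preceq0 .
$$

Put $v_m=\mu_0^{N-m}\mu_1^m$. In the basis of symmetric states with $m$ excitations, this operator has diagonal entries $\dot v_m-m\Gamma v_m$ and neighbouring entries $\omega\sqrt{m(N+1-m)}\,|v_m-v_{m-1}|$. It is thus the matrix $L$ of the ladder. Since $v_m(T)\ge0$ and $v_N(T)\ge1$, the vector $v$ is a certificate for the target $|N\rangle$, with value $\mu_0(0)^N$. Combining this with Eq. (20) gives

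$$
\min_qF^*(q,T)=f(T)^N .
\tag{21}
$$

*The pulses (18) have the best possible worst-case fidelity for every duration and every number of levels.*

As an example, take a qutrit with the peak Rabi frequency $2\pi\times40$ MHz estimated in Ref. [2]. Then $t_0\simeq18$ ns, and every state is prepared with $F\ge e^{-\Gamma t_0}$. For a lifetime of 10 µs this is 0.998. The hybrid sequence, with Gaussian pulses of width 50 ns, lasts several hundred nanoseconds.

### 4.2 Pulses under amplitude errors

Here we set $\hat\Gamma=0$ and consider pulses that prepare the target exactly. Suppose first that each drive is multiplied by $1+\xi_{kl}(t)$, where the $\xi_{kl}$ are independent white noises of strengths $\kappa_{kl}$. To first order in the noise strength, the infidelity is the standard noise sensitivity [25]

$$
\mathcal S=\sum_{k<l}\kappa_{kl}\int_0^T\mathrm{Var}\big(H_{kl}|k\rangle\langle l|+{\rm h.c.}\big)\,dt .
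$$

The variance equals $j_{kl}^2+|H_{kl}|^2(p_k+p_l-4p_kp_l)$. The bracket is nonnegative because $p_k+p_l\le1$, and $4|H_{kl}|^2p_kp_l\ge j_{kl}^2$. Hence

$$
\mathcal S\ge\sum_{k<l}\frac{\kappa_{kl}}4\int_0^Tj_{kl}^2\Big(\frac1{p_k}+\frac1{p_l}\Big)dt,
\tag{22}
$$

with $0/0=0$, and equality holds for the pulses (5). The right side is convex in $(p,j)$. The least noise-sensitive pulse is therefore also given by a convex problem, over the flows with $p(T)=q$.

Next, suppose that the two qutrit drives have arbitrary relative errors of size at most $\delta$. For the pulses (19) we have $\|H\|\le2u$. The final state therefore moves by at most $2\delta\int u\,dt=\pi\delta$, and $1-F\le\pi^2\delta^2$ for every target.

In the hybrid sequence, a common static error shifts the STIRAP area $\mathcal A$. To leading order this produces an infidelity of at least $(|\beta|\mathcal A\delta/2)^2$. For the example in Ref. [2], with $|\beta|=\sin(\pi/8)$ and $\mathcal A=32.9\pi$, that is about $390\,\delta^2$, some forty times our bound.

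Our pulses do not cancel static errors, however. For targets very close to $|2\rangle$, where $\beta$ is small, STIRAP remains less sensitive to them. Like the main analysis of Ref. [2], we have also neglected the cross-coupling of each tone to the neighbouring transition. This requires Rabi frequencies and pulse bandwidths well below the anharmonicity.

## 5. Conclusions

We have shown that state preparation with separately bounded drives is a convex problem for any coupling scheme and any level-dependent loss. Its value coincides with a diagonal speed limit, Eq. (12), and globally optimal pulses follow from a cone program with the error bound (14). This replaces the adiabatic three-level construction of Ref. [2] by the optimum over all admissible pulses. It also extends the global solution known for the lossless qutrit [7] to any dimension and to decaying levels.

Two cases were solved explicitly. With a lossy intermediate state, the best long-time protocol is STIRAP followed by a Rabi pulse, with the fidelity (17). In the decaying ladder, the pulses (18) attain the worst-case optimum (21). The argument does not cover a joint bound on the total power, pure dephasing, or the optimal re-excitation of population after a decay.

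## Appendix A. General initial states

Let the initial state be a superposition with amplitudes $\sqrt{p_k(0)}\,e^{i\chi_k^{\rm in}}$. We now take flows that start from $p(0)$. Let $\vartheta_k(t)$ interpolate linearly between $\chi_k^{\rm in}$ and $\chi_k$. The admissible Hamiltonian

$$
H_{kl}=iK_{kl}\,e^{i(\vartheta_k-\vartheta_l)}\quad(k\neq l),\qquad H_{kk}=-\dot\vartheta_k,
$$

generates $\psi_k=x_ke^{i\vartheta_k}$. Equations (6), (12) and (14) then hold with the same proofs, with $v_0(0)$ replaced by $v(0)\cdot p(0)$. The only difference is that constant detunings are needed to set the final phases.

Finally, let the initial state be a diagonal mixture $\sum_k\rho_k|k\rangle\langle k|$, such as a thermal state. For a propagator $U$ of Eq. (1), the fidelity is

$$
F=\sum_k\rho_k\,|\langle k|U^\dagger|\psi_{\rm tar}\rangle|^2 .
$$

The operator $U^\dagger$ is the propagator for the admissible Hamiltonian $-H(T-t)$, with the same losses. The optimum is therefore the maximum of the linear function $\rho\cdot p(T)$ over flows that start from $p(0)=q$. Repeating the proof of Eq. (12) with $aa^{\mathsf T}$ replaced by $\mathrm{diag}\,\rho$ gives

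$$
F^*=\inf\big\{\,q\cdot v(0)\ :\ L(t)\preceq0,\ \ v_k(T)\ge\rho_k\,\big\}.
$$
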